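\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title{Maximum diameter of $K_{k+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
\'E. Czabarka, I. Singgih, and L. A. Sz\'ekely [\textit{J. Combin. Theory} {\bf B 151} (2021), 38--45], revising a conjecture of Erd\H{o}s, Pach, Pollack, and Tuza, proposed the bound $(3-\frac2k)\frac n\delta+O(1)$ for the diameter of connected $K_{k+1}$-free graphs of order $n$ and minimum degree at least $\delta$. We show that for every $k$, $n$ and $\delta$ the maximum diameter is attained by a $k$-colorable graph. It follows that the conjecture is true for $k=3$ and $k=4$. We disprove it for $k=5$ and $k=6$, the last open cases. We also improve the upper bound for every $k\ge5$, and show that the best coefficient of $\frac n\delta$ is $3-\frac{\lambda+o(1)}{k}$, where $\lambda$ is the value of an explicit variational problem and $1.89\le\lambda<1.93$.
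\end{abstract}
\maketitle

\section{Introduction}

A connected graph of order $n$ and minimum degree $\delta\ge2$ has diameter at most $\frac{3n}{\delta+1}+O(1)$, see \cite{EPPT,Moon}. Here and below, $\delta$ is fixed and $n\to\infty$. Erd\H{o}s, Pach, Pollack, and Tuza \cite{EPPT} lowered the bound to $\frac{2n}{\delta}+O(1)$ for triangle-free graphs, and predicted the effect of forbidding a larger clique:

\begin{conjecture}[\cite{EPPT}]\label{con:EPPT}
Let $r,\delta\ge2$, and let $G$ be connected, with $n$ vertices and minimum degree $\delta$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $G$ has no $K_{2r}$ and $(r-1)(3r+2)\mid\delta$, then $\diam(G)\le\frac{2(r-1)(3r+2)}{2r^2-1}\cdot\frac n\delta+O(1)$.
\item If $G$ has no $K_{2r+1}$ and $3r-1\mid\delta$, then $\diam(G)\le\frac{3r-1}{r}\cdot\frac n\delta+O(1)$.
\end{enumerate}
\end{conjecture}

Czabarka, Singgih and Sz\'ekely \cite{counter} refuted part (i) for every $r$ and all large $\delta$. They put forward the following statement, whose bound for $k=2r$ is that of part (ii).

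\begin{conjecture}[\cite{counter}]\label{con:CSS}
Let $k\ge3$ and $\delta\ge\lceil\frac{3k}2\rceil-1$. Every connected $K_{k+1}$-free (in the weaker version, $k$-colorable) graph $G$ with $n$ vertices and minimum degree at least $\delta$ has $\diam(G)\le\left(3-\frac2k\right)\frac n\delta+O(1)$.
\end{conjecture}

Czabarka, Dankelmann and Sz\'ekely \cite{CDS} proved the weaker version for $k=4$. Czabarka, Smith and Sz\'ekely \cite{source} added the case $k=3$ and gave one proof for both:

\begin{theorem}[\cite{source}]\label{th:source}
For $k\in\{3,4\}$, every connected $k$-colorable graph $G$ with $n$ vertices and minimum degree at least $\delta\ge1$ has $\diam(G)\le\left(3-\frac2k\right)\frac n\delta-1$.
\end{theorem}

For larger $k$, the best known bound for $k$-colorable graphs is $\left(3-\frac1{k-1}\right)\frac n\delta-1$, from \cite{kcol}. For $K_{k+1}$-free graphs with $k\ge3$ we know of no earlier coefficient below $3$ that is valid for all $\delta$. Cambie and Jooken \cite{CJ} determined the best coefficient of $n$ for $K_4$-free graphs with $\delta\in\{4,5,6\}$, and conjectured that it equals the one for $3$-colorable graphs for every $\delta\ge4$. Recently, Chen and Chen \cite{CC} found counterexamples to Conjecture~\ref{con:CSS}:

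\begin{theorem}[\cite{CC}]\label{th:CC}
For every $k\ge7$ and every sufficiently large $\delta$, the difference $\diam(G)-\left(3-\frac2k\right)\frac n\delta$ is unbounded from above on connected $k$-colorable graphs $G$ of minimum degree $\delta$, where $n=|V(G)|$.
\end{theorem}

Our first result is that the clique condition and the coloring condition lead to exactly the same extremal problem.

\begin{theorem}\label{th:reduction}
Assume $k\ge2$ and $\delta\ge1$. For every connected $K_{k+1}$-free graph $G$ of minimum degree at least $\delta$, there is a connected $k$-colorable graph $G^*$ on the same vertex set, of minimum degree at least $\delta$, with $\diam(G^*)\ge\diam(G)$.
\end{theorem}

The case $k=3$ proves the conjecture of Cambie and Jooken. (To make the minimum degree exactly $\delta$, attach a $K_{\delta,\delta}$ at one vertex.) We use Theorem~\ref{th:reduction} and a new construction to decide all remaining cases of Conjecture~\ref{con:CSS}.

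\begin{theorem}\label{th:main}\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item Assume $k=3$ or $4$. If $G$ is a connected $K_{k+1}$-free graph of order $n$ and minimum degree at least $\delta\ge1$, then $\diam(G)\le\left(3-\frac2k\right)\frac n\delta-1$.
\item The conclusion of Theorem~\ref{th:CC} also holds for $k=5$ and $k=6$.
\end{enumerate}
Consequently, each version of Conjecture~\ref{con:CSS} is true if and only if $k\in\{3,4\}$, and Conjecture~\ref{con:EPPT}~{\upshape(ii)} is true if and only if $r=2$.
\end{theorem}

It remains to ask what replaces $3-\frac2k$ when $k\ge5$. Let $C_k$ be the infimum of the numbers $C$ such that, for every fixed $\delta$, connected $K_{k+1}$-free graphs of minimum degree at least $\delta$ have diameter at most $C\frac n\delta+O(1)$. The next theorem improves the bound of \cite{kcol} for every $k\ge5$, under a weaker hypothesis.

\begin{theorem}\label{th:allk}
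Assume $k\ge5$, and put $\mu=k+7-2\sqrt{2k+12}$, so that $\mu<k-1$. If $G$ is a connected $K_{k+1}$-free graph of order $n$ and minimum degree at least $\delta\ge1$, then $\diam(G)\le\left(3-\frac1\mu\right)\frac n\delta-1$.
\end{theorem}

Together with the construction for Theorem~\ref{th:main}~(ii), this gives
\[
2.602<C_5<2.619\qquad\text{and}\qquad 2.667<C_6<2.688 .
\]
The examples of \cite{CC} exceed the coefficient $3-\frac2k$ only by $O(k^{-3})$. We show that the term $\frac2k$ is not even asymptotically correct, and identify the term that is.

\begin{theorem}\label{th:asym}
Let $\lambda$ be the constant of Definition~\ref{def:traj}. Then, as $k\to\infty$,
\[
C_k=3-\frac{\lambda+o(1)}{k},\qquad\text{and}\qquad 1.89\le\lambda<1.93 .
\]
\end{theorem}

The main tool is Lemma~\ref{lm:main}. It shows that the sizes of the distance layers of a $K_{k+1}$-free graph obey inequalities that are strong enough to rebuild the graph with $k$ colors. Its proof covers layers by non-neighborhoods, an idea that goes back to Erd\H{o}s's degree majorization proof of Tur\'an's theorem \cite{Erdos}. We do not determine $C_k$ exactly for any $k\ge5$, and we have no closed form for $\lambda$.

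\section{Clump Graphs}\label{sec:clump}

Our constructions are blow-ups of weighted clump graphs, as in \cite{counter,kcol,source}. It is convenient to allow real weights, including $0$.

\begin{definition}
A \emph{$k$-pattern} is a two-way infinite sequence of nonempty \emph{layers} of \emph{clumps}. Each clump has a nonnegative real weight and a color from $\{1,\dots,k\}$. The clumps of a layer have distinct colors, and any two consecutive layers use at least two colors together. Two clumps are adjacent if they have different colors and lie in the same layer or in consecutive layers. The \emph{degree} of a clump is the total weight of its neighbors.
\end{definition}

\begin{lemma}\label{lm:blowup}
Assume that all degrees of a $k$-pattern are at least $\Delta>0$, and that the total weights of its layers form a sequence with period $\ell$ and sum $W$ over a period. Then for every $\delta\ge1$ there are connected $k$-colorable graphs $G$ of minimum degree $\delta$ and arbitrarily large order $n$ with
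\[
\diam(G)\ge\frac{\ell n}{W\delta/\Delta+k\ell}-O(1).
\]
In particular, $C_k\ge\ell\Delta/W$.
\end{lemma}

\begin{proof}
Take $N\ell$ consecutive layers, and blow up each clump of weight $w$ into an independent set of size $\lfloor w\delta/\Delta\rfloor+1$. Two consecutive layers induce a complete multipartite graph with at least two parts, so the result is connected. All vertices outside the two end layers have degree at least $\delta$. Identify each vertex of the two end layers with a vertex of its own new copy of $K_{\delta,\delta}$. The graph obtained is $k$-colorable and has minimum degree exactly $\delta$. Its order is at most $N(W\delta/\Delta+k\ell)+O(1)$, and its diameter is at least $N\ell-1$. Letting $\delta\to\infty$ gives the last assertion.
\end{proof}

If consecutive layers always have at most $k$ clumps in total, then coloring from left to right gives them disjoint sets of colors. We use this repeatedly.

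\section{Some definitions and observations}\label{sec:def}

Let $G$ be a connected $K_{k+1}$-free graph of order $n$, diameter $D$ and minimum degree at least $\delta\ge1$. Fix a vertex of eccentricity $D$, let $L_i$ be the set of vertices at distance $i$ from it, and put $a_i=|L_i|$. Thus $a_i=0$ for $i<0$ and for $i>D$. For $0\le i\le D$, define the \emph{slack} of $L_i$ as
\[
e_i=a_{i-1}+a_i+a_{i+1}-\delta .
\]
Summing over $i$ gives
\begin{equation}\label{eq:sum}
(D+1)\delta+\sum_{i=0}^De_i\le3n .
\end{equation}
For $v\in L_i$, let $M(v)=(L_{i-1}\cup L_i\cup L_{i+1})\setminus N(v)$. Then $v\in M(v)$ and $|M(v)|\le e_i$. In particular $e_i\ge1$, and there are unique integers $q_i\ge1$ and $h_i$ with
\[
a_i=(q_i-1)e_i+h_i,\qquad 1\le h_i\le e_i .
\]
We call a pair of consecutive layers $L_i,L_{i+1}$ \emph{tight} if $q_i+q_{i+1}=k+1$.

\begin{lemma}\label{lm:main}
The following hold whenever the indices lie between $0$ and $D$:
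\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{p:q} $q_i\le k$ and $q_i+q_{i+1}\le k+1$,
\item\label{p:two} if $L_i,L_{i+1}$ is tight, then $h_i+h_{i+1}\le\min(e_i,e_{i+1})$,
\item\label{p:three} if $L_{i-1},L_i$ and $L_i,L_{i+1}$ are both tight, then $h_{i-1}+h_i+h_{i+1}\le e_i$,
\item\label{p:frac} $\frac{a_i}{e_i}+\frac{a_{i+1}}{e_{i+1}}\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S\subseteq L_j$ and $Q$ is a maximal clique of $G[S]$, then the sets $M(v)$, $v\in Q$, cover $S$. Hence
\begin{equation}\label{eq:cover}
|S|\le|Q|\,e_j .
\end{equation}
Now let $Q$ be a maximal clique of $G[L_i]$. By \eqref{eq:cover}, $|Q|=q_i+t$ for some $t\ge0$, and so $q_i\le k$.

Let $J\subseteq\{i-1,i+1\}\cap\{0,\dots,D\}$. For $j\in J$, the common neighbors of $Q$ in $L_j$ span no clique of order greater than $k-|Q|$. By \eqref{eq:cover}, there are at most $(k-|Q|)e_j$ of them. The sets $M(v)$, $v\in Q$, cover all other vertices of $L_j$, and they also cover $L_i$. Therefore
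\[
a_i+\sum_{j\in J}\bigl(a_j-(k-q_i-t)e_j\bigr)\le(q_i+t)e_i .
\]
This rearranges to
\[
h_i+\sum_{j\in J}\bigl(h_j+(q_i+q_j-k-1)e_j\bigr)\le e_i+t\Bigl(e_i-\sum_{j\in J}e_j\Bigr),
\]
and we conclude:
\begin{equation}\label{eq:key}
\text{if }\ e_i\le\sum_{j\in J}e_j,\quad\text{then}\quad h_i+\sum_{j\in J}\bigl(h_j+(q_i+q_j-k-1)e_j\bigr)\le e_i .
\end{equation}

For \ref{p:q} and \ref{p:two}, name two consecutive layers $L_i$ and $L_j$ so that $e_i\le e_j$, and apply \eqref{eq:key} with $J=\{j\}$. If $q_i+q_j\ge k+2$, the left side exceeds $e_j$, which is impossible. If $q_i+q_j=k+1$, we get $h_i+h_j\le e_i$.

For \ref{p:three}, if $e_i\le e_{i-1}+e_{i+1}$, apply \eqref{eq:key} with $J=\{i-1,i+1\}$. Otherwise \ref{p:two} gives $(h_{i-1}+h_i)+h_{i+1}\le e_{i-1}+e_{i+1}<e_i$.

Part \ref{p:frac} is clear if $q_i+q_{i+1}\le k$. For a tight pair, its left side is $k-1+\frac{h_i}{e_i}+\frac{h_{i+1}}{e_{i+1}}$, which is at most $k$ by \ref{p:two}.
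\end{proof}

\section{Proof of Theorem~\ref{th:reduction}}

Split each $L_i$ into $q_i-1$ \emph{full} parts of size $e_i$ and one \emph{last} part of size $h_i$. We color the parts with $k$ colors from left to right, giving distinct colors to the parts of a layer. This is possible for $L_0$, as $q_0\le k$. Assume that $L_i$ is colored.
\begin{itemize}
\item If $q_i+q_{i+1}\le k$, color the parts of $L_{i+1}$ with colors that do not occur in $L_i$.
\item Otherwise the pair is tight, by Lemma~\ref{lm:main}~\ref{p:q}. Give the last part of $L_{i+1}$ the color of the last part of $L_i$. Give its full parts the $k-q_i=q_{i+1}-1$ colors that do not occur in $L_i$.
\end{itemize}
In $G^*$, join two vertices if they have different colors and lie in the same layer or in consecutive layers. Then $G^*$ is $k$-colorable. The set $L_i\cup L_{i+1}$ induces a complete multipartite graph with $\min(k,q_i+q_{i+1})\ge2$ parts, so $G^*$ is connected. No edge skips a layer, so $\diam(G^*)\ge D$.

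Let $v\in L_i$. We claim that at most $e_i$ vertices of $L_{i-1}\cup L_i\cup L_{i+1}$ have the color of $v$. If $v$ is in a full part, these vertices are just that part. If $v$ is in the last part, they are the last part of $L_i$ and the last parts of the layers that form a tight pair with $L_i$. The claim then follows from $h_i\le e_i$ and Lemma~\ref{lm:main}~\ref{p:two}, \ref{p:three}. Hence the degree of $v$ in $G^*$ is at least $a_{i-1}+a_i+a_{i+1}-e_i=\delta$. \qed

\section{Proof of Theorem~\ref{th:main}}

Part (i) follows by applying Theorem~\ref{th:source} to the graph $G^*$ of Theorem~\ref{th:reduction}.

For part (ii), assume $k\in\{5,6\}$. We build a $k$-pattern with all degrees at least $k-1$. It consists of \emph{segments} of layers. Between any two successive segments we put a \emph{separator}, which is a layer with a single clump of weight $0$. We list a segment by the total weights of its layers.

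For real $t$ with $0\le t\le k-2$, the segment $R(t)=(k-1-t,\ t+1)$ uses all $k$ colors, each with total weight $1$. At most one color is split between the two layers, so each layer has at most $k-1$ clumps. Every clump of $R(t)$ has degree $k-1$. For integer $t$, these are the segments used in \cite{counter,CC}.

The other segments are
\[
A=\Bigl(1,\ k-\frac32,\ \frac23,\ \frac16,\ k-\frac74,\ \frac53\Bigr),\qquad
B=\Bigl(\frac43,\ k-\frac53,\ \frac49,\ \frac49,\ k-\frac53,\ \frac43\Bigr),
\]
and the reverse $\overline A$ of $A$. Their six layers are divided into $2,\,k-2,\,2,\,2,\,k-2,\,2$ clumps, respectively, with equal weights within each layer. Consecutive layers get disjoint sets of colors. The degrees in the six layers exceed $k-1$ by the following amounts, which are nonnegative as $k\ge5$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\text{layer}&1&2&3&4&5&6\\ \hline
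A&\ 0\ &\frac16-\frac1{2(k-2)}&\ 0\ &\ 0\ &\frac1{12}-\frac1{4(k-2)}&\frac1{12}\\
B&0&\frac19-\frac1{3(k-2)}&0&0&\frac19-\frac1{3(k-2)}&0
\end{array}
\]
We repeat the following list of segments periodically:
\[
\begin{array}{ll}
k=5:& A,\ R(\tfrac53),\ B,\ R(\tfrac43),\ \overline A,\ R(1),\ R(2);\\[4pt]
k=6:& A,\ R(\tfrac53),\ R(\tfrac83),\ B,\ R(\tfrac43),\ R(\tfrac73),\ \overline A,\ R(1),\ R(2),\ R(3).
\end{array}
\]
Every layer has at most $k-1$ clumps. So, permuting the colors of the segments from left to right, we can give each separator a color that is absent from its two neighboring layers. In both lists, the last weight of each segment and the first weight of the next one add up to $k-1$, also from one period to the next. Thus the separators have degree $k-1$ as well.

The segments $A$, $B$ and $R(t)$ have total weights $2k+\frac14$, $2k+\frac29$ and $k$. A period contains $3k-11$ segments $R(t)$. Counting the separators too, we obtain
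\[
\ell=21+3(3k-11)=9k-12,\qquad W=3k^2-5k+\frac{13}{18}.
\]
Hence $\ell(k-1)/W$ equals
\[
\frac{2376}{913}>\frac{13}{5}\quad\text{for }k=5,\qquad\qquad\frac{3780}{1417}>\frac83\quad\text{for }k=6 .
\]
By Lemma~\ref{lm:blowup}, these fractions are lower bounds for $C_5$ and $C_6$, and (ii) holds for every sufficiently large $\delta$. The last sentence of the theorem follows from (i), (ii) and Theorem~\ref{th:CC}. \qed

\section{Proof of Theorem~\ref{th:allk}}

We use the notation of Section~\ref{sec:def}. The inequality $\mu\ge\frac k2$ is equivalent to $(k-2)^2\ge0$, so $\mu\ge\frac k2>2$. For every real $y$,
\begin{equation}\label{eq:mu}
2(\mu-y)-(k-y-\mu)(y+1)=\bigl(y+3-\sqrt{2k+12}\bigr)^2\ge0 .
\end{equation}
Put $\varphi_i=a_i/e_i$ and $\sigma_i=\mu e_i-a_i$ for $0\le i\le D$, and $\sigma_{D+1}=0$. By \eqref{eq:sum}, it is enough to show that $\sum_i\sigma_i\ge0$, since then $(D+1)\delta\le3n-n/\mu$.

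Call an index $i$ \emph{big} if $\varphi_i>\mu$, that is, if $\sigma_i<0$. The index $0$ is not big, as $a_0=1\le e_0$. Let $i$ be big, and put $y=k-\varphi_i\ge0$ and $\kappa_i=(\varphi_i-\mu)/2$. Thus $\sigma_i=-2\kappa_ie_i$. If $j=i\pm1$ and $j\le D$, then $\varphi_j\le y<\mu$ by Lemma~\ref{lm:main}~\ref{p:frac}. So $j$ is not big, and \eqref{eq:mu} gives
\[
\sigma_j\ge(\mu-y)e_j\ge\kappa_i(y+1)e_j\ge\kappa_i(e_j+a_j).
\]
If $i<D$, then $2e_i=(e_{i-1}+a_{i-1})+(e_{i+1}+a_{i+1})-a_{i-2}-a_{i+2}$, and therefore
\begin{equation}\label{eq:triple}
\sigma_{i-1}+\sigma_i+\sigma_{i+1}\ge\kappa_i(a_{i-2}+a_{i+2}).
\end{equation}
This also holds if $i=D$. Indeed, $e_D=e_{D-1}-a_{D-2}$, and $2\mu\ge k$ gives $\sigma_{D-1}\ge(\mu-y)e_{D-1}\ge2\kappa_De_{D-1}$.

Go through the big indices in nonincreasing order of $\varphi_i$, and select each one unless it differs by $2$ from an index already selected. The triples $\{i-1,i,i+1\}$ around the selected indices are pairwise disjoint, and contain no other big index. Every unselected big index $l$ equals $i\pm2$ for some selected $i$ with $\varphi_i\ge\varphi_l>2$, and then
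\[
-\sigma_l=\frac{\varphi_l-\mu}{\varphi_l}\,a_l\le\kappa_ia_l .
\]
By \eqref{eq:triple}, the sums over the selected triples make up for all these negative terms. All remaining $\sigma_j$ are nonnegative, so $\sum_i\sigma_i\ge0$. \qed

\section{Trajectories}\label{sec:traj}

When $k$ is large, the slacks of a nearly extremal graph are small on average, so the layer sizes are almost $3$-periodic and drift slowly. This motivates the next definition. One unit of time stands for $3k$ layers, and $p_0,p_1,p_2$ stand for three consecutive layer sizes divided by $\delta$. The corresponding slacks are $u_j\delta/k$, and $f_j$ is the proportion of the colors that a layer uses. Subscripts of $p$, $u$ and $f$ are taken modulo $3$.

\begin{definition}\label{def:traj}
A \emph{trajectory} of duration $T$ consists of a continuous function $p:[0,T]\to\mathbb R^3$ and piecewise continuous functions $u,f:[0,T]\to[0,\infty)^3$ (with finitely many discontinuities, all of them jumps), such that for every $j$
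\begin{gather}
p_0+p_1+p_2=1,\qquad p_j'=u_{j-1}-u_{j+1}\ \text{ away from the jumps},\label{eq:T1}\\
p_j\ge0,\qquad f_j+f_{j+1}\le1,\qquad p_j\le f_ju_j.\label{eq:T2}
\end{gather}
Its \emph{cost} is $K=\int_0^T(u_0+u_1+u_2)\,dt$. It is \emph{closed} if $T>0$ and $p(T)=p(0)$. We let $\lambda$ be the infimum of $K/T$ over all closed trajectories.
\end{definition}

\begin{lemma}\label{lm:upper}
$\lambda\le\frac73-\frac{7}{9+4\sqrt5\arctan(3/\sqrt5)}<1.93$.
\end{lemma}

\begin{proof}
Put $\psi=\arctan(3/\sqrt5)=0.930\ldots$ and $\Omega=21/(2\sqrt5)$, so that $\cos2\psi=-\frac27$. For $|t|\le\psi/\Omega$, let
\[
p_1=\tfrac29\bigl(1-\cos(\Omega t+\psi)\bigr),\qquad p_2=\tfrac29\bigl(1-\cos(\Omega t-\psi)\bigr),\qquad p_0=1-p_1-p_2,
\]
and let $f=(\frac57,\frac27,\frac27)$ and $u_j=p_j/f_j$. Then \eqref{eq:T2} holds. The functions $s=p_1+p_2=\frac49(1-\cos\psi\cos\Omega t)$ and $w=p_1-p_2=\frac49\sin\psi\sin\Omega t$ satisfy
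\[
s'=\tfrac72w=u_1-u_2,\qquad w'=\tfrac{14}5-\tfrac{63}{10}s=2u_0-u_1-u_2,
\]
which gives \eqref{eq:T1}. This arc runs from $(\frac57,0,\frac27)$ to $(\frac57,\frac27,0)$ in time $\tau=4\sqrt5\psi/21$. As $u_0+u_1+u_2=\frac73-\frac13w'$, its cost is $\frac73\tau-\frac4{21}$.

Continue for time $\frac37$ with $u=(1,1,0)$ and $f=(p_0,p_1,0)$. This costs $\frac67$ and ends at $(\frac27,\frac57,0)$, a cyclic shift of the starting point. Three cyclically shifted copies of the two pieces form a closed trajectory with
\[
\frac KT=\frac{\frac73\tau+\frac23}{\tau+\frac37}=\frac73-\frac7{9+21\tau}=1.929\ldots\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:lower}
$\lambda\ge1.89$.
\end{lemma}

\begin{proof}
Let $b(s)=\frac{1-2s}{2+16s}$ for $0\le s\le\frac12$, and $b(s)=0$ for $s\ge\frac12$. Along a closed trajectory, the function
\[
\Phi=\sum_{j=0}^2(p_{j+1}-p_{j-1})\,b(1-p_j)
\]
is Lipschitz in $t$, and $\int_0^T\Phi'\,dt=0$. So it is enough to show that $u_0+u_1+u_2+\Phi'\ge1.89$ almost everywhere.

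On the set of times where all $p_j\le\frac12$, we have $\Phi=0$, and hence $\Phi'=0$ almost everywhere on this set. If all $f_j\le\frac12$, then $u_j\ge2p_j$, so $u_0+u_1+u_2\ge2$. If, say, $f_0>\frac12$, then $f_0<1$ because $p_1+p_2>0$, and
\[
u_0+u_1+u_2\ge\frac{p_0}{f_0}+\frac{1-p_0}{1-f_0}\ge\frac12\Bigl(\frac1{f_0}+\frac1{1-f_0}\Bigr)\ge2 .
\]

By symmetry, it remains to treat $p_0>\frac12$. Put $s=p_1+p_2$ and $w=p_1-p_2$. Then $\Phi=wb(s)$ and $\Phi'=b(s)(2u_0-u_1-u_2)+wb'(s)(u_1-u_2)$. As $|w|\le s$ and $b'<0$, we get
\[
u_0+u_1+u_2+\Phi'\ge\alpha u_0+\beta(u_1+u_2),
\]
where
\[
\alpha=1+2b=\frac{2+6s}{1+8s},\qquad\beta=1-b+sb'=\frac{1+16s+144s^2}{2(1+8s)^2}.
\]
By \eqref{eq:T2}, $f_0u_0\ge1-s$ and $(1-f_0)(u_1+u_2)\ge s$. The Cauchy--Schwarz inequality now gives
\[
\alpha u_0+\beta(u_1+u_2)\ge\Bigl(\sqrt{\alpha(1-s)}+\sqrt{\beta s}\Bigr)^2=\frac{X+Y+2\sqrt{XY}}{2(1+8s)^2},
\]
where $X=4+40s+52s^2-96s^3$ and $Y=s+16s^2+144s^3$. Put $Z=18s+177s^2-48s^3$. Expanding, we find the exact identities
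\begin{align*}
X+Y+Z-3.78(1+8s)^2&=0.22-1.48s+3.08s^2,\\
4XY-Z^2&=s\,(16-139.64s+306s^2)\\
&\qquad+s^2(1-5s)^2(231.64+710.4s-2304s^2).
\end{align*}
The quadratics $0.22-1.48s+3.08s^2$ and $16-139.64s+306s^2$ have negative discriminants. The quadratic $231.64+710.4s-2304s^2$ is concave, and positive at $0$ and $\frac12$. Hence on $[0,\frac12]$ we have $X+Y+2\sqrt{XY}\ge X+Y+Z\ge3.78(1+8s)^2$, as needed.
\end{proof}

A \emph{$\zeta$-trajectory} is defined like a trajectory, with \eqref{eq:T2} relaxed to
\[
p_j\ge-\zeta,\qquad f_j+f_{j+1}\le1+\zeta,\qquad p_j\le f_ju_j+\zeta .
\]

\begin{lemma}\label{lm:approx}
Assume $0<\zeta\le1$. Every $\zeta$-trajectory of duration $T$, closed or not, has cost $K\ge(\lambda-O(\sqrt\zeta))T-9$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $\theta=\sqrt{2\zeta}$ and
\[
\tilde p_j=\frac{p_j+\zeta}{1+3\zeta},\qquad\tilde f_j=\frac{f_j+\theta}{1+3\theta},\qquad\tilde u_j=(1+3\theta)(u_j+\theta).
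\]
These satisfy \eqref{eq:T2}, since $\zeta\le\theta$ and $\tilde f_j\tilde u_j\ge f_ju_j+2\zeta$. They satisfy \eqref{eq:T1} with respect to the time $t/\gamma$, where $\gamma=(1+3\zeta)(1+3\theta)$. So we have a trajectory of duration $T/\gamma$ and cost at most $K+3\theta T$. Close it by returning to the starting point along a straight line in unit time. For this piece take all $f_j=\frac12$, and the constant solution $u$ of \eqref{eq:T1} with $\min_ju_j=2$. Then $\max_ju_j\le3$, so the piece costs at most $9$. Hence $K+3\theta T+9\ge\lambda T/\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{th:asym}}

Lemmas~\ref{lm:upper} and~\ref{lm:lower} give the bounds on $\lambda$. We estimate $C_k$ from both sides.

\subsection*{The lower bound on $C_k$}
Fix a closed trajectory of duration $T$ and cost $K$. We show that $C_k\ge3-(K/T+o(1))/k$. Adding a small constant to all $u_j$ changes the cost arbitrarily little, so we may assume that $u_j\ge\theta$ for some $\theta>0$. Extend the trajectory periodically. Let $N$ be a large integer, $h=T/N$, $t_m=mh$ and $J_m=[t_m,t_{m+1}]$. Implied constants may depend on the trajectory. For $m\in\mathbb Z$ and $j\in\{0,1,2\}$, put $\eps_{3m+j}=\int_{J_m}u_j\,dt$ and
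\[
x_{3m}=p_0(t_m),\qquad x_{3m+1}=p_1(t_m)+\eps_{3m},\qquad x_{3m+2}=p_2(t_{m+1}).
\]
These nonnegative numbers have period $3N$, and \eqref{eq:T1} gives
\begin{equation}\label{eq:x}
x_{i-1}+x_i+x_{i+1}=1+\eps_i .
\end{equation}
For $i=3m+j$, let $F_i\le1$ be the supremum of $f_j$ on $J_m$. On $J_m$ we have $x_i-O(h)\le p_j\le F_iu_j$. Integrating and using $\eps_i\ge\theta h$, we get $x_i/\eps_i\le F_i/h+O(1)$.

Call $i=3m+j$ \emph{exceptional} if $f$ has a jump in $J_m$. There are $O(1)$ exceptional indices in a period. Add $\sqrt h$ to $x_i$ for each of them, and redefine the $\eps_i$ by \eqref{eq:x}. Now $x_i/\eps_i=O(h^{-1/2})$ for exceptional $i$, and the other ratios have not grown. If neither $i$ nor $i+1$ is exceptional, then $F_i+F_{i+1}\le1+o(1)$ by uniform continuity. So the integers $c_i=\max(1,\lceil x_i/\eps_i\rceil)$ satisfy $c_i+c_{i+1}\le(1+o(1))N/T$ as $N\to\infty$, uniformly in $i$.

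Given a large $k$, we can therefore choose $N=(1-o(1))kT$ so that $c_i+c_{i+1}\le k$ for all $i$. Let the $i$th layer consist of $c_i$ clumps of weight $x_i/c_i\le\eps_i$, with disjoint sets of colors in consecutive layers. By \eqref{eq:x}, this $k$-pattern has all degrees at least $1$, and a period has weight $W=N+(K+o(1))/3$. Lemma~\ref{lm:blowup} gives
\[
C_k\ge\frac{3N}{W}=3-\frac{K/T+o(1)}{k}.
\]
Taking $K/T$ close to $\lambda$, we obtain $C_k\ge3-(\lambda+o(1))/k$.

\subsection*{The upper bound on $C_k$}
Let $G$ be as in Section~\ref{sec:def}, with $k$ large. In this part, all error terms are uniform in $G$ and $\delta$, and $o(1)$ refers to $k\to\infty$. Put
\[
x_i=\frac{a_i}\delta,\qquad\eps_i=\frac{e_i}\delta,\qquad g_i=\frac{a_i}{ke_i},\qquad E=\sum_{i=0}^D\eps_i .
\]
Then \eqref{eq:x} holds and $x_i=kg_i\eps_i$. By Lemma~\ref{lm:main}~\ref{p:frac}, $g_i+g_{i+1}\le1$. For $0\le m\le D/3$, define
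\[
P(m)=(P_0(m),P_1(m),P_2(m))=(x_{3m},\ x_{3m+1}-\eps_{3m},\ x_{3m-1}).
\]
By \eqref{eq:x}, the coordinates of $P(m)$ add up to $1$, and
\begin{equation}\label{eq:step}
P(m+1)-P(m)=(\eps_{3m+2}-\eps_{3m+1},\ \eps_{3m}-\eps_{3m+2},\ \eps_{3m+1}-\eps_{3m}).
\end{equation}

Put $\eta=k^{-1/2}$ and $H=\lceil k^{1/4}\rceil$. Call $m$ \emph{regular} if $\eps_{3m}\le\eta$. At most $E/\eta$ indices are not regular. Let $m_0$ be the first regular index, and let $m_{l+1}$ be the first regular index that is at least $m_l+H$, for as long as these exist. The \emph{blocks} $I=\{m_l,\dots,m_{l+1}-1\}$ together contain at least $D/3-H-E/\eta$ indices.

We build a $\zeta$-trajectory with $\zeta=\max(2\eta,1/H)$. For each block $I$ in turn, let $p$ move linearly from $P(m_l)$ to $P(m_{l+1})$ in time $|I|/k$. Regularity gives $-\eta\le p_j\le1+2\eta\le2$. Put
\[
S_j=\sum_{m\in I}\eps_{3m+j}\quad(j=0,1,2),\qquad S=S_0+S_1+S_2 .
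\]
By \eqref{eq:step}, condition \eqref{eq:T1} holds with $u_j=kS_j/|I|$, and this choice costs $S$.

Assume first that $S\le\eta$. Then every index of $I$ is regular, so $|I|=H$. Keep this $u$, and put $f_j=\frac1H\sum_{m\in I}g_{3m+j}$. We have $f_0+f_1\le1$, $f_1+f_2\le1$ and $f_2+f_0\le1+1/H$. By \eqref{eq:step}, the values of $p_j$ during the block, and the numbers $P_j(m)$ for $m_l\le m\le m_{l+1}$, all lie within $\eta$ of $P_j(m_l)$. Also $x_{3m}=P_0(m)$, $x_{3m+1}\ge P_1(m)$ and $x_{3m+2}=P_2(m+1)$. So the Cauchy--Schwarz inequality gives
\[
f_ju_j\ge\Bigl(\frac1H\sum_{m\in I}\sqrt{x_{3m+j}}\Bigr)^2\ge p_j-2\eta .
\]

Assume next that $S>\eta$. Add $4$ to each $u_j$, and put $f_j=\frac12$. Then \eqref{eq:T1} still holds, and $f_ju_j\ge2\ge p_j$. All indices of $I$ after the first $H$ are not regular, so $|I|\le H+S/\eta\le(H+1)S/\eta$. The extra cost is therefore $12|I|/k=O(k^{-1/4})S$.

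The resulting $\zeta$-trajectory has cost at most $(1+o(1))E$, and its duration is at least
\[
\frac{D/3-H-E/\eta}{k}\ge\frac{D}{3k}-1-\eta E .
\]
(If there is no block, we take duration and cost $0$.) As $\zeta=o(1)$, Lemma~\ref{lm:approx} gives $E\ge(\lambda-o(1))\frac D{3k}-O(1)$. By \eqref{eq:sum}, $D+E\le3n/\delta$. Hence
\[
D\le\Bigl(3-\frac{\lambda-o(1)}k\Bigr)\frac n\delta+O(1),
\]
and the theorem follows. \qed

\end{document}
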